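# A Spinning Black Hole in a Stationary Tide: Quasinormal Shifts and the Limits of Isospectrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tidal field of a companion displaces the quasinormal frequencies of a black hole. For a Schwarzschild black hole in a quadrupolar tide, the odd- and even-parity modes with $\ell=2,3$ were recently found to move by equal amounts. We prove that this first order degeneracy holds for every non-exceptional mode of a subextremal Kerr black hole, in any stationary quadrupolar tide, electric or magnetic. The common shift follows from a separated Teukolsky system with explicit polynomial corrections, exact in the spin. At zero spin the tide acts, for every $\ell$, as an effective mass together with a change of $\ell(\ell+1)$. The result is sharp: for Schwarzschild, each tidal multipole $L\geq3$ lifts the degeneracy at first order. We obtain the octupolar splitting in closed form for all modes, and treat general $L$ in the eikonal limit. For a companion at distance $d$, isospectrality therefore fails at order $d^{-4}$, before the effects of order $d^{-6}$ that are quadratic in the tide.

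## 1 Introduction

Black hole spectroscopy compares the ringdown of a merger remnant with the quasinormal spectrum of the Kerr metric [1]. This spectrum is degenerate: each frequency is shared by two modes of opposite parity [2,3]. The degeneracy is easily lost when matter is present or the field equations are modified [3–5]. Before a splitting is attributed to such effects, one should know whether it can also arise in vacuum general relativity, from the tidal field of a nearby body.

Tidally deformed Kerr metrics are well known [6,7]. They are not of Petrov type D, so they lie outside the chiral-aligned class for which Weller et al. proved isospectrality [8]. Cardoso and Foschi studied the light ring and quasinormal modes of a tidally deformed Schwarzschild black hole [9]. The closest work to ours is that of Giataganas, Kehagias and Riotto [10]. They derived the Regge–Wheeler and even-parity equations for $\ell=2$ and $\ell=3$ in a static electric quadrupole, and built an intertwining map in each case to show that the two shifts agree. To our knowledge, higher $\ell$, rotation, magnetic tides and higher tidal multipoles have not been treated.

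We address these questions together and obtain three results.

First, a stationary quadrupolar tide preserves isospectrality at first order for every spin $|a|<M$. The common shift is given by Eq. (4.3), in terms of one-dimensional integrals of the unperturbed Teukolsky functions.

Second, at $a=0$ the shift takes the form $\delta\omega=A\,c_{\ell m}\kappa_{n\ell}$ of Ref. [10], and for all $\ell$ and $n$

$$
\kappa_{n\ell}=\frac83(4\Lambda-3)\,e_0-4\Big(\Lambda+2+\frac{12}{\Lambda}\Big)e_2,\qquad c_{\ell m}=\frac{\Lambda-3m^2}{4\Lambda-3},\qquad \Lambda=\ell(\ell+1).\tag{1.1}
$$

Here $2M=1$, and $e_0$ and $e_2$ are the tabulated responses of the Regge–Wheeler frequency to a mass term and to a change of $\Lambda$ [5].

Third, no higher multipole preserves the Schwarzschild degeneracy. In particular, the octupole of a companion of mass $M_c$ at distance $d$ moves the two $(n,\ell,m)=(0,2,2)$ modes in opposite directions,

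$$
\delta(M\omega)\simeq\pm(0.64+0.95\,i)\,\frac{M_cM^3}{d^4}.\tag{1.2}
$$

Our main tool is the hyperheavenly reduction of the Einstein equations due to Plebański, Robinson and Finley [11,12], whose linearisation is known to reproduce the Hertz potentials of perturbation theory [13]. We use its quadratic term to evaluate the cubic coupling between two ringdown modes and the tide. The part of this coupling that splits the two parities turns out to be a total divergence for a quadrupole.

Section 2 describes the tidal backgrounds. Section 3 derives a formula for the splitting and proves isospectrality for the quadrupole. Section 4 computes the common shift, Section 5 treats higher multipoles, and Section 6 concludes. Appendix A derives the hyperheavenly identity, Appendix B separates the deformed equation, and Appendix C reduces the Schwarzschild integrals.

## 2 The tidally distorted Kerr black hole

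### 2.1 Adapted coordinates and Hertz potentials

In Boyer–Lindquist coordinates, with $|a|<M$, let

$$
\mu=\cos\theta,\quad \sigma=1-\mu^2,\quad \Delta=r^2-2Mr+a^2,\quad \zeta=r-ia\mu,\quad \bar\zeta=r+ia\mu,\quad \Sigma=\zeta\bar\zeta,\quad b^2=M^2-a^2 .
$$

We introduce the complex coordinates

$$
du=dt-\frac{r^2+a^2}{\Delta}dr+ia\,d\mu,\qquad d\varphi=d\phi-\frac a\Delta dr+\frac{i}{\sigma}d\mu,\qquad p=\frac1\zeta,\qquad \eta=\frac{v}{\zeta},
$$

where $v=-(a+ir\mu)$. The Kerr metric becomes

$$
g=2\zeta^2(du\,dp+d\varphi\,d\eta)-\frac\Delta\Sigma(du-a\sigma\,d\varphi)^2+\frac\sigma\Sigma\big[(r^2+a^2)d\varphi-a\,du\big]^2 .\tag{2.1}
$$

Partial derivatives with respect to $(r,\mu)$, $(p,\eta)$ or $(\zeta,v)$ are always taken at fixed $(u,\varphi)$. Thus $\partial_r$ is the Kinnersley vector $\mathbf l$, and $\partial_\mu$ is proportional to $\mathbf m$.

To a function $\Phi$ we associate $W=p^3\Phi$ and the complex perturbation

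$$
h[\Phi]=\zeta^2\Big[pW_{\eta\eta}\,du^2+2(W_\eta-pW_{p\eta})\,du\,d\varphi+(pW_{pp}-2W_p)\,d\varphi^2\Big].\tag{2.2}
$$

This is the ingoing radiation gauge metric of Refs. [14,15], with a Hertz potential $2\Phi/\sigma$ of spin weight $-2$. It solves the linearised vacuum equations when $\mathcal T\Phi=0$. On functions proportional to $e^{-i\omega u+im\varphi}$,

$$
\mathcal T=\Delta\partial_r^2+(2iK_r-\Delta')\partial_r-6i\omega r+\sigma\partial_\mu^2+2(K_\theta+\mu)\partial_\mu+6a\omega\mu ,\tag{2.3}
$$

with $K_r=(r^2+a^2)\omega-am$ and $K_\theta=a\omega\sigma-m$. The ansatz $\Phi=\sigma R(r)S(\mu)e^{-i\omega t+im\phi}$ gives the $s=-2$ Teukolsky equations [16],

$$
\begin{aligned}
&\Delta^2(R'/\Delta)'+U_rR=0, && U_r=\frac{K_r^2+4i(r-M)K_r}{\Delta}-8i\omega r-\lambda,\\
&(\sigma S')'+U_\theta S=0, && U_\theta=-\frac{(K_\theta+2\mu)^2}{\sigma}+8a\omega\mu-2+\lambda .
\end{aligned}\tag{2.4}
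$$

We use two discrete isometries, $\mathcal P:\mu\to-\mu$ and $\mathcal R:(t,\phi)\to(-t,-\phi)$. The construction of opposite chirality, based on $(\mathbf l,\bar{\mathbf m})$, is $\bar h[\Phi]=\mathcal P\,h[\mathcal P\Phi]$. For potentials that obey their field equations, the linearised Weyl scalars are [17]

$$
\begin{aligned}
\Psi_0\big[h[\Phi]\big]&=0, & \zeta^4\Psi_4\big[h[\Phi]\big]&=-12M\,\partial_t\Phi/\sigma,\\
\Psi_0\big[\bar h[\Phi]\big]&=4\,\partial_r^4\Phi/\sigma,\qquad & \zeta^4\Psi_4\big[\bar h[\Phi]\big]&=\sigma\,\bar\partial_\mu^{\,4}\Phi ,
\end{aligned}\tag{2.5}
$$

up to a common constant. Here $\bar\partial_\mu$ is the complex conjugate of the vector field $\partial_\mu$. Since $\mathcal R$ exchanges the directions $(\mathbf l,\mathbf m)$ and $(\mathbf n,\bar{\mathbf m})$, any perturbation $k$ satisfies

$$
\Psi_0[\mathcal Rk]=4\zeta^4\Delta^{-2}\,\mathcal R\,\Psi_4[k].\tag{2.6}
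$$

### 2.2 The tides

Let $H_L(r)$ and $\Pi_L(\mu)$ be the monic polynomials proportional to $P_L''\big((r-M)/b\big)$ and $P_L''(\mu)$, where $P_L$ is a Legendre polynomial. The Legendre equation shows that

$$
\Phi_L=\Delta^2\sigma^2H_L\Pi_L\tag{2.7}
$$

obeys $\mathcal T\Phi_L=0$ and $\partial_r^4\Phi_L=D_L\,\sigma^2H_L\Pi_L$, with $D_L=(L-1)L(L+1)(L+2)$. The stationary axisymmetric tide of multipole $L$ is

$$
h^{\rm tide}=\tfrac12\mathcal E_L\,h[\Phi_L]+\tfrac12\bar{\mathcal E}_L\,\bar h[\Phi_L].\tag{2.8}
$$

The real and imaginary parts of $\mathcal E_L$ are the electric and magnetic amplitudes. A regular tide is determined by $\Psi_0$ up to gauge and changes of the Kerr parameters [18], so no generality is lost in this form.

Equation (2.8) also fixes the meaning of $M$, $a$, $t$ and $\phi$. Its $\mathbf{ll}$, $\mathbf{lm}$ and $\mathbf{mm}$ parts carry the factors $\Delta^2$, $\Delta$ and $1$, so it is regular on both horizons. In outgoing coordinates it changes the covariant components of the horizon Killing vector by $O(\Delta)$, and its norm by $O(\Delta^2)$. The angular velocity and surface gravity therefore keep their Kerr values. The tide also carries no Abbott–Deser mass or angular momentum [19].

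The two lowest potentials are $\Phi_2=\Delta^2\sigma^2$ and $\Phi_3=\Delta^2\sigma^2(r-M)\mu$. At $a=0$ and large $r$, both give $h^{\rm tide}_{tt}\simeq-8\,{\rm Re}\,\mathcal E_L\,r^LP_L(\mu)$. A distant companion on the axis thus corresponds to

$$
\mathcal E_2=-\frac{M_c}{4d^3},\qquad \mathcal E_3=-\frac{M_c}{4d^4},\tag{2.9}
$$

and the parameter of Ref. [10] is $A=4M^2\mathcal E_2$.

## 3 Gravitational perturbations of the distorted black hole

### 3.1 The parity doublet and its shift matrix

Fix $m$ and a quasinormal frequency with ${\rm Re}\,\omega>0$. The modes with ${\rm Re}\,\omega<0$ follow by complex conjugation. As in Ref. [10], the shift is the first order displacement of the analytically continued resonance, defined by contour perturbation theory [20]. The contour $\mathcal C$ lies in ${\rm Re}\,r>0$. It comes down from $r_++i\infty$, circles the outer horizon $r_+$, and returns on the other side of the cut. We write

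$$
\int=\int_{\mathcal C}dr\int_{-1}^1d\mu,\qquad \langle F\rangle=\int\Delta^{-2}R^2S^2F,\qquad U=U_r+U_\theta .
$$

Modes, their corrections and their gauge vectors are smooth on the sphere and analytic along $\mathcal C$. At both ends they decay as $e^{i\omega r}$, up to powers and logarithms. The tide grows only polynomially, so integrations by parts produce no radial boundary terms.

We call the mode *non-exceptional* if two conditions hold.

1. It is simple: the Teukolsky problem at $(\omega,m)$ has a single solution up to scale, and $\langle\partial_\omega U\rangle\neq0$.
2. The angular and radial Teukolsky–Starobinsky constants [2], $D$ and $D^2+144M^2\omega^2$, are nonzero.

The first is the usual requirement of first order perturbation theory. The second is automatic at $a=0$, where $D=\Lambda(\Lambda-2)$. We assume both throughout.

Let $\Phi$ be the potential of the mode, and let $R_{+2}$ be the $s=+2$ radial mode of the same frequency. The potential

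$$
\hat\Phi=\sigma\,\Delta^2R_{+2}(r)\,S(-\mu)\,e^{i\omega t-im\phi}
$$

also solves $\mathcal T\hat\Phi=0$ and decays along $\mathcal C$. Set $h=h[\Phi]$ and $\hat h=h[\hat\Phi]$.

By Eq. (2.5), $h$ and $\mathcal Ph$ are independent modulo gauge. They span the space $E$ of metric quasinormal modes at $(\omega,m)$. Indeed, for any linearised solution $k$, the tensor $M\partial_tk$ is the sum of a term linear in $(\Psi_0,\Psi_4)$ and a gauge term whose vector is built from derivatives of $k$ [21]. A mode is therefore fixed by these two scalars, and $\dim E\le2$. The combinations $h\pm\mathcal Ph$ form the parity doublet. Likewise, $\hat h$ and $\mathcal P\hat h$ span $\hat E=\mathcal RE$.

Let $\delta G$ and $\delta^2G$ be the first and mixed second variations of the Einstein tensor. For linearised solutions whose frequencies and azimuthal numbers sum to zero, define

$$
N(\hat k,k)=\int\Sigma\,\hat k^{ab}\,\delta G_{ab}[-itk],\qquad \Gamma(k_1,k_2,k_3)=\int\Sigma\,k_1^{ab}\,\delta^2G_{ab}[k_2,k_3].\tag{3.1}
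$$

The form $\Gamma$ is the third variation of the Einstein–Hilbert action, so it is totally symmetric. Both forms are gauge invariant, by the Bianchi identity and the self-adjointness of $\delta G$.

A deformed mode $(k+k^{(1)})e^{-i\delta\omega\,t}$, with $k\in E$, satisfies

$$
\delta G[k^{(1)}]+\delta\omega\,\delta G[-itk]+\delta^2G[k,h^{\rm tide}]=0 .
$$

Projecting on $\hat k\in\hat E$ removes the first term. As in the degenerate perturbation theory of Refs. [3,22], the shifts are then the eigenvalues of a $2\times2$ matrix $\mathsf M$, defined by

$$
N(\hat k,\mathsf Mk)=-\Gamma(\hat k,k,h^{\rm tide}).\tag{3.2}
$$

### 3.2 The cubic coupling

For arbitrary $\Phi$, the Ricci tensor of $g+h[\Phi]$ is exactly [11,12]

$$
R_{ab}dx^adx^b=\frac{p^2}{2}\Big(\mathcal H_{\eta\eta}du^2-2\mathcal H_{p\eta}\,du\,d\varphi+\mathcal H_{pp}d\varphi^2\Big),\qquad \mathcal H=\mathcal Q[\Phi]-\frac{\mathcal T\Phi}{\Sigma},\tag{3.3}
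$$

where

$$
\mathcal Q[\Phi]=\Phi_{\zeta\zeta}\Phi_{vv}-\Phi_{\zeta v}^2+\frac2\zeta\big(\Phi_v\Phi_{\zeta v}-\Phi_\zeta\Phi_{vv}\big).\tag{3.4}
$$

Appendix A derives this form and shows that the integrations by parts below give no contribution at the poles. The tensor (3.3) is traceless, so it is also the Einstein tensor.

Contract Eq. (3.3) with a perturbation $k$ and integrate by parts twice, using $\Sigma\,dr\,d\mu\propto p^{-4}dp\,d\eta$. The result is $\int\Sigma\,\psi[k]\,\mathcal H$, with

$$
\psi[k]=\frac{p^4}{2}\Big[\partial_\eta^2(p^2k_{pp})-2\partial_p\partial_\eta(p^2k_{p\eta})+\partial_p^2(p^2k_{\eta\eta})\Big]=-p^6\,\delta C_{p\eta p\eta}.
$$

The bivector $p^3\partial_p\wedge\partial_\eta$ is a constant multiple of $\mathbf l\wedge\mathbf m/\sin\theta$. Hence $\psi[k]$ is a constant multiple of $\Psi_0[k]/\sigma$.

Write $\mathcal Q(\Phi_a,\Phi_b)=\mathcal Q[\Phi_a+\Phi_b]-\mathcal Q[\Phi_a]-\mathcal Q[\Phi_b]$. The quadratic and linear parts of Eq. (3.3) now give

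$$
\Gamma\big(k,h[\Phi_a],h[\Phi_b]\big)=\int\Sigma\,\psi[k]\,\mathcal Q(\Phi_a,\Phi_b),\qquad N(\hat k,h)=-\int\psi[\hat k]\,(\partial_\omega U)\,\Phi .\tag{3.5}
$$

In the second formula we replaced $-ith[\Phi]$ by $h[-it\Phi]$. The difference has no term linear in $t$, so it drops out by self-adjointness.

Equation (2.5) gives $\psi[\hat h]=0$. The radial Teukolsky–Starobinsky identity shows that $\psi[\mathcal P\hat h]\,\Phi$ is a nonzero multiple of $\Delta^{-2}R^2S^2$. Therefore

$$
N(\hat h,h)=N(\mathcal P\hat h,\mathcal Ph)=0,\qquad N(\mathcal P\hat h,h)=N(\hat h,\mathcal Ph)\neq0 .\tag{3.6}
$$

Thus $N$ is nondegenerate and $\mathsf M$ is well defined.

### 3.3 Splitting and isospectrality

Let $\mathsf D$ be the matrix defined by Eq. (3.2) for the chiral tide $h[\Phi_L]$. Since $\bar h[\Phi_L]=(-1)^L\mathcal Ph[\Phi_L]$,

$$
\mathsf M=\tfrac12\mathcal E_L\,\mathsf D+\tfrac12(-1)^L\bar{\mathcal E}_L\,\mathcal P\mathsf D\mathcal P .\tag{3.7}
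$$

The chiral tide is stationary, so both its $\Psi_0$ and its $\Psi_4$ vanish by Eq. (2.5). Each of these facts supplies an eigenvector of $\mathsf D$.

The vanishing of $\Psi_0$ gives $\Gamma(h[\Phi_L],\hat h,h)=0$. Both $h$ and $\mathsf Dh$ are then annihilated by the nonzero functional $N(\hat h,\cdot)$ on the two-dimensional space $E$, so they are parallel. We can therefore write

$$
\mathsf Dh=\delta_1h,\qquad \mathsf D\,\mathcal Ph=\delta_2\,\mathcal Ph+\beta_L\,h .
$$

By Eq. (2.6), the vanishing of $\Psi_4$ allows the same argument after the reflection $\mathcal R$. It gives $\Gamma(h[\Phi_L],\mathcal Rh,\mathcal R\hat h)=0$ and $N(\mathcal Rh,\mathcal R\hat h)=0$, so $\mathcal R\hat h\in E$ is also an eigenvector. This mode has $\Psi_4=0$. By Eq. (2.5) and the angular Teukolsky–Starobinsky identity, it is proportional to $Dh-12iM\omega\,\mathcal Ph$, for one choice of the sign of $D$. The eigenvector condition reads

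$$
\delta_1-\delta_2=\frac{12iM\omega}{D}\,\beta_L .\tag{3.8}
$$

The departure of $\mathsf D$ from a multiple of the identity is thus controlled by one number. The discriminant of Eq. (3.7) gives the difference of the two shifts,

$$
(\delta\omega_+-\delta\omega_-)^2=\beta_L^2\left[(-1)^L|\mathcal E_L|^2-\frac{36M^2\omega^2}{D^2}\Big(\mathcal E_L-(-1)^L\bar{\mathcal E}_L\Big)^2\right].\tag{3.9}
$$

To compute $\beta_L$, take $\hat k=\mathcal P\hat h$ and $k=\mathcal Ph$ in Eq. (3.2), and apply $\mathcal P$:

$$
\beta_L\,N(\mathcal P\hat h,h)=-(-1)^L\,\Gamma\big(\bar h[\Phi_L],\hat h,h\big).
$$

Equations (2.5) and (3.5) then yield

$$
\beta_L=(-1)^L\frac{D_LB_L}{\mathcal N},\qquad B_L=\int\Sigma\,H_L\Pi_L\,\mathcal Q(\hat\Phi,\Phi),\qquad \mathcal N=\int\frac{\partial_r^4(\mathcal P\hat\Phi)}{\sigma^2}(\partial_\omega U)\,\Phi .\tag{3.10}
$$

For the quadrupole, $H_2\Pi_2=1$. The measure is $\Sigma\,dr\,d\mu\propto\zeta\,d\zeta\,dv$, and Eq. (3.4) gives

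$$
\zeta\,\mathcal Q[\Phi]=\partial_\zeta\Big(\zeta\,\Phi_\zeta\Phi_{vv}+\tfrac52\Phi_v^2\Big)-\partial_v\Big(\zeta\,\Phi_\zeta\Phi_{\zeta v}+3\Phi_\zeta\Phi_v\Big).\tag{3.11}
$$

The integrand of $B_2$ is therefore a total divergence. Its current vanishes at the ends of $\mathcal C$ and, by Appendix A, at the poles. Hence $\beta_2=0$ and $\delta_1=\delta_2$, so that

$$
\mathsf M=({\rm Re}\,\mathcal E_2)\,\delta_1\,\mathbb 1\qquad(L=2).\tag{3.12}
$$

*An axisymmetric quadrupolar tide shifts the two members of every non-exceptional Kerr doublet equally, and its magnetic part does not shift them at all.*

The restriction to axisymmetric tides is easily removed. A tidal component with nonzero azimuthal number connects only different values of $m$. For $a\ne0$ it produces no first order shift, unless two such modes happen to share a frequency. For $a=0$ all values of $m$ are degenerate, but every quadrupolar tide is a sum of rotated axisymmetric ones. Each summand acts as the identity on the parity label, and so does their sum.

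## 4 Quasinormal shifts in a quadrupolar tide

### 4.1 Arbitrary spin

By Eqs. (3.2) and (3.5),

$$
\delta_1=\frac{\int\psi[\mathcal P\hat h]\;\Sigma\,\mathcal Q(\Phi,\Phi_2)}{\int\psi[\mathcal P\hat h]\,(\partial_\omega U)\,\Phi}.
$$

The operator $\Sigma\mathcal Q(\,\cdot\,,\Phi_2)$ contains inverse powers of $\bar\zeta$ and does not separate as it stands. Appendix B constructs a first order differential operator $\mathcal Y$, regular on the sphere, such that on the unperturbed mode

$$
\Sigma\,\mathcal Q(\Phi,\Phi_2)=\mathcal T(\mathcal Y\Phi)+(V_r+V_\theta)\,\Phi .\tag{4.1}
$$

The two potentials are

$$
\begin{aligned}
V_r&=16K_r^2-8\Delta\,(\lambda+5+8i\omega r)-\frac{8}{\omega}(m-2a\omega)^2\big[K_r-2i(r-M)\big],\\
V_\theta&=(M^2-a^2)\big[16K_\theta^2-8\sigma\,(\lambda+5+8a\omega\mu)\big]+\frac{8a}{\omega}(m-2a\omega)^2\,(K_\theta-2\mu).
\end{aligned}\tag{4.2}
$$

The first term in Eq. (4.1) integrates to zero, because $\psi[\mathcal P\hat h]$ solves the adjoint Teukolsky equation. The shift of both parities is therefore

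$$
\delta\omega={\rm Re}\,\mathcal E_2\;\frac{\langle V_r+V_\theta\rangle}{\langle\partial_\omega U\rangle},\qquad \partial_\omega U=\frac{2(r^2+a^2)\big[K_r+2i(r-M)\big]}{\Delta}-8ir-2a(K_\theta-2\mu).\tag{4.3}
$$

No expansion in $a$ or $1/\ell$ has been made, and every term is a product of one-dimensional integrals. Equivalently, the first order spectrum is that of the separated system (2.4) with

$$
U_r\to U_r-({\rm Re}\,\mathcal E_2)V_r,\qquad U_\theta\to U_\theta-({\rm Re}\,\mathcal E_2)V_\theta .
$$

### 4.2 The Schwarzschild spectrum for all multipoles

From now on we set $a=0$ and $2M=1$, and write $f=1-1/r$. Let $Z$ be the Regge–Wheeler mode, with potential $\mathcal V=f(\Lambda/r^2-3/r^3)$, and define

$$
e_j=\frac{\int_{\mathcal C}r^{-j}Z^2\,dr}{2\omega\int_{\mathcal C}Z^2\,dr/f}.\tag{4.4}
$$

This is the frequency shift produced by $\delta\mathcal V=f/r^j$, as tabulated in Ref. [5]. Appendix C shows that Eq. (4.3) equals the shift produced by

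$$
\delta\mathcal V=A\,c_{\ell m}\,f\left[\frac83(4\Lambda-3)-\frac{4}{r^2}\Big(\Lambda+2+\frac{12}{\Lambda}\Big)\right].\tag{4.5}
$$

This proves Eq. (1.1). The first term is an effective squared mass $\tfrac83A(\Lambda-3m^2)$, and the second changes $\Lambda$.

The two lowest cases are

$$
\kappa_{n2}=56e_0-40e_2,\qquad \kappa_{n3}=120e_0-60e_2 .\tag{4.6}
$$

They can be compared exactly with Ref. [10], which uses a different gauge and different variables. After one integration by parts, its $\ell=3$ operator gives $8(15e_0-\tfrac{15}{2}e_2)$. Its $\ell=2$ operator gives $8(14e_0-9e_1-\tfrac52e_2-2\omega^2e_{-2})$, and the recurrence (C.5) gives $-2\omega^2e_{-2}=-7e_0+9e_1-\tfrac52e_2$. Both agree with Eq. (4.6) for every overtone.

For the fundamental $\ell=2$ mode, Table I of Ref. [5] lists

$$
e_0=0.24725+0.092643\,i,\qquad e_2=0.096632-0.0024155\,i .\tag{4.7}
$$

Substitution gives $\kappa_{02}=9.98+5.28\,i$, the value obtained numerically in Ref. [10].

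## 5 Higher tidal multipoles

At $a=0$, both $D$ and $\big(\mathcal E_L-(-1)^L\bar{\mathcal E}_L\big)^2$ are real, whereas $\omega^2$ is not. The bracket in Eq. (3.9) therefore cannot vanish for $\mathcal E_L\ne0$. For any mixture of electric and magnetic parts, the doublet splits if and only if $B_L\neq0$.

Write $\Phi=X(r)\Theta(\mu)e^{-i\omega u+im\varphi}$ and $\hat\Phi=\hat X(r)\hat\Theta(\mu)e^{i\omega u-im\varphi}$, where $\hat\Theta(\mu)=\Theta(-\mu)$. We normalise $\int_{-1}^1S^2d\mu=1$. With $\nu=i\omega$, the Chandrasekhar transformation [2] gives

$$
X=e^{-\nu r_*}\Big[r^3\mathcal VZ+r(2r-3+2\nu r^2)(fZ'+\nu Z)\Big],\tag{5.1}
$$

and $\hat X$ follows by $\nu\to-\nu$ at fixed $Z$. In this normalisation, Appendix C gives

$$
\mathcal N=(D^2+36\omega^2)\,2\omega\int_{\mathcal C}Z^2\,\frac{dr}{f}.\tag{5.2}
$$

The quadratic form (3.4) reduces to

$$
r^2\mathcal Q[\Phi]=\Big(\Phi_{r\mu}-\frac{\Phi_\mu}{r}\Big)\Big(\Phi_{r\mu}-\frac{3\Phi_\mu}{r}\Big)-\Big(\Phi_{rr}-\frac{2\Phi_r}{r}\Big)\Phi_{\mu\mu}.
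$$

We need the angular integrals

$$
I_0=\int_{-1}^1\Pi_L\Theta'\hat\Theta'\,d\mu,\qquad I_1=\int_{-1}^1\Pi_L\Theta''\hat\Theta\,d\mu,\qquad I_2=\int_{-1}^1\Pi_L''\,\Theta\hat\Theta\,d\mu .
$$

Reflection in $\mu$ gives $\int_{-1}^1\Pi_L\Theta\hat\Theta''d\mu=(-1)^LI_1$. It also gives $I_0=0$ for odd $L$, while $I_2=2I_0+2I_1$ for even $L$. Put $H=H_L$ and $\mathcal W=X\hat X'-X'\hat X$. Integrating by parts in $r$, we find

$$
B_L=I_1\int_{\mathcal C}\Big(H'+\frac{2H}{r}\Big)\mathcal W\,dr\qquad(L\text{ odd}),\tag{5.3}
$$

$$
B_L=\int_{\mathcal C}\Big\{I_2HX'\hat X'+\Big[I_0\Big(H''+\frac{6H'}{r}\Big)-\frac{I_2}{2}\Big(H'+\frac{2H}{r}\Big)'\,\Big]X\hat X\Big\}dr\qquad(L\text{ even}).\tag{5.4}
$$

### 5.1 The octupole

For $L=3$ we have $H'+2H/r=3-1/r$. The radial equations for $X$ and $\hat X$ imply

$$
\Delta\mathcal W'-\Delta'\mathcal W=2\nu\big[r^2(X\hat X)'-6rX\hat X\big].
$$

Dividing by $r$ and integrating by parts gives $\int_{\mathcal C}(3-1/r)\mathcal W\,dr=14\nu\int_{\mathcal C}X\hat X\,dr$. Appendix C evaluates the remaining integral:

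$$
\frac{70\int_{\mathcal C}X\hat X\,dr}{2\omega\int_{\mathcal C}Z^2dr/f}=\chi_{n\ell}\equiv\frac{3\Lambda(\Lambda-2)}{8\omega^2}\,\kappa_{n\ell}-(5\Lambda^2+4\Lambda+27)\,e_0+30\,e_2 .\tag{5.5}
$$

The angular factor is $I_1=-\int_{-1}^1\Theta'\hat\Theta\,d\mu$. Up to sign, this is $\sqrt{\Lambda-2}$ times the matrix element of $\sin^3\theta$ between the harmonics of spin weights $-1$ and $2$. The standard integral of three Wigner functions gives

$$
I_1=\pm\frac{4\sqrt{\Lambda-2}}{\sqrt5}(2\ell+1)\begin{pmatrix}\ell&3&\ell\\-m&0&m\end{pmatrix}\begin{pmatrix}\ell&3&\ell\\-2&3&-1\end{pmatrix}=\pm\frac{2m(5m^2-3\Lambda+1)}{4\Lambda-3}.
$$

With $D_3=120$, Eq. (3.10) becomes $\beta_3=-24i\omega I_1\chi_{n\ell}/(D^2+36\omega^2)$.

For an electric octupole the matrix (3.7) is traceless. It mixes the Regge–Wheeler and Zerilli modes, and Eq. (3.9) gives its eigenvalues,

$$
\delta\omega_\pm=\pm\,24\,\mathcal E_3\;\frac{m(5m^2-3\Lambda+1)}{4\Lambda-3}\;\frac{\omega\,\chi_{n\ell}}{D\sqrt{D^2+36\omega^2}},\qquad D=\Lambda(\Lambda-2).\tag{5.6}
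$$

For the fundamental $\ell=2$ mode, $\omega=0.74734-0.17792\,i$. The published values (4.7) give $\chi_{02}\simeq45.3+119.1\,i$, far from zero at their five-digit accuracy. The $|m|=2$ doublets therefore split, with

$$
\delta\omega_\pm\simeq\pm(0.64+0.95\,i)\,\mathcal E_3 .
$$

The splitting is twice as large for $|m|=1$ and vanishes for $m=0$. Restoring $M$ and using Eq. (2.9) gives Eq. (1.2).

### 5.2 The eikonal limit

For general $L$, take $m=\ell\to\infty$ at fixed overtone number. Then $\Theta\propto(1+\mu)^{\ell+2}$, and the angular integrals concentrate at the equator. Laplace's method gives

$$
I_1\simeq-\ell\,\Pi_L'(0)\quad(L\text{ odd}),\qquad I_0\simeq-\ell^2\,\Pi_L(0),\quad I_2\simeq-(L-2)(L+3)\,\Pi_L(0)\quad(L\text{ even}),
$$

where the last relation uses the Legendre equation at $\mu=0$.

The radial integrals follow from the leading WKB condition [23]. At this order the frequency responds only to the height of the potential at its peak. An integral of $Z^2$ against a fixed coefficient function therefore evaluates that function at $r=3/2$, where $\mathcal V+\nu^2=O(\ell)$.

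Terms containing $Z'$ are subleading. To see this, count $\nu$ and $d/dr_*$ as $O(\ell)$, and integrate by parts using

$$
Z\frac{dZ}{dr_*}=\frac12\frac{d(Z^2)}{dr_*},\qquad \Big(\frac{dZ}{dr_*}\Big)^2=\frac12\frac{d^2(Z^2)}{dr_*^2}-(\mathcal V+\nu^2)Z^2 .
$$

Each such term loses at least one power of $\ell$. Inside the integrals, Eq. (5.1) then gives

$$
X\hat X\simeq\frac{\Lambda^2}{4}Z^2,\qquad \mathcal W\simeq\frac{2\nu}{f}X\hat X,\qquad X'\hat X'\simeq\frac{\Lambda}{\Delta}X\hat X .
$$

Consequently,

$$
\frac{B_L}{\int_{\mathcal C}X\hat X\,dr}\simeq
\begin{cases}
-6i\omega\ell\;\Pi_L'(0)\Big[H'+\dfrac{2H}{r}\Big]_{r=3/2}, & L\text{ odd},\\[3mm]
-\ell^2\,\Pi_L(0)\Big[H''+\dfrac{6H'}{r}+\dfrac{(L-2)(L+3)H}{\Delta}\Big]_{r=3/2}, & L\text{ even}.
\end{cases}\tag{5.7}
$$

The zeros of $P_L''$ are simple and lie in $(-1,1)$. The angular prefactors in Eq. (5.7) are therefore nonzero. Moreover, $H>0$, $H'\ge0$ and $H''\geq0$ at $r=3/2$. The brackets vanish for $L=2$ and are strictly positive for every $L\geq3$.

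*Each axisymmetric tide with $L\ge3$ thus splits the $m=\ell$ doublets for all sufficiently large $\ell$.* By Eqs. (3.10) and (5.2), the splitting scales as $\ell^{-3}$, so it is invisible in geometric optics.

## 6 Conclusions

At first order in a stationary vacuum tide, the splitting of a Kerr parity doublet is governed by the single integral $B_L$. For a quadrupole its integrand is a total divergence. The degeneracy found in Ref. [10] for two Schwarzschild multipoles therefore holds for all non-exceptional modes and all subextremal spins. The common shift is given by the separated formula (4.3), which reduces to Eq. (1.1) without rotation.

Higher multipoles do not share this property, so a linear vacuum tide can break isospectrality with no matter near the black hole and no change to general relativity. For a distant static companion, the quadrupole moves each Schwarzschild doublet rigidly at order $M_cM^2/d^3$. The octupole then splits it at order $M_cM^3/d^4$.

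These results concern first order displacements of analytically continued resonances. We have not matched the local geometry to a binary spacetime, included the motion of the companion, or computed the terms quadratic in the tide. Equations (3.9) and (3.10) hold at any spin, but we have shown that $B_L\ne0$ only at $a=0$, and for $L\geq4$ only through the large-$\ell$ asymptotics. Evaluating $B_3$ for rapid rotation is the natural next step.

## Appendices

## A The hyperheavenly identity and regularity at the poles

Let $(x^1,x^2)=(u,\varphi)$ and $(p_1,p_2)=(p,\eta)$, with $\partial_i=\partial/\partial x^i$ and $\partial^i=\partial/\partial p_i$. Both $g$ and $g+h[\Phi]$ have the form $p^{-2}(2\,dp_i\,dx^i+Q_{ij}dx^idx^j)$. The bracket is a Walker metric, whose Ricci tensor is given in Ref. [24]. Including the conformal factor, and setting $\tau=3p^{-2}Q_{11}-p^{-1}\partial^kQ_{k1}$, one has $R(\partial^i,\partial^j)=0$ and

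$$
\begin{aligned}
R(\partial^i,\partial_j)={}&\tfrac12\partial^i\partial^kQ_{kj}-p^{-1}\partial^iQ_{1j}+\delta^i_j\,\tau,\\
R(\partial_i,\partial_j)={}&\tfrac12\big[Q_{kl}\partial^k\partial^lQ_{ij}+\partial^kQ_{kl}\,\partial^lQ_{ij}-\partial^kQ_{il}\,\partial^lQ_{jk}\big]-p^{-1}Q_{1k}\partial^kQ_{ij}+\tau Q_{ij}\\
&-\partial^k\partial_kQ_{ij}+\partial_{(i}\partial^kQ_{j)k}-p^{-1}\big(2\partial_{(i}Q_{j)1}-\partial_1Q_{ij}\big).
\end{aligned}\tag{A.1}
$$

These expressions are at most quadratic in $Q$. The perturbation (2.2) has

$$
\partial^k\delta Q_{k1}=2W_{\eta\eta},\qquad \partial^k\delta Q_{k2}=-2W_{p\eta},\qquad \delta\tau=W_{\eta\eta}/p,
$$

and the mixed components in Eq. (A.1) vanish.

**Linear terms.** Wald's operator identity [15] states that $\delta G[h[\Phi]]$ is a constant times the adjoint of the map $k\mapsto\Psi_0[k]$, applied to the Teukolsky expression of the Hertz potential. This is the linear part of Eq. (3.3). The constant is fixed by the terms of $R_{uu}$ containing $x$-derivatives, which by Eq. (A.1) are $-p\,\partial_\eta^2(W_{pu}+W_{\eta\varphi})$.

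**Quadratic terms.** These do not involve the background. With $\mathcal A=W_{pp}W_{\eta\eta}-W_{p\eta}^2$ and $\mathcal B=W_\eta W_{p\eta}-W_pW_{\eta\eta}$, Eq. (A.1) gives

$$
\begin{aligned}
R^{(2)}_{uu}&=\tfrac12p^2\mathcal A_{\eta\eta}+p\mathcal B_{\eta\eta},\\
R^{(2)}_{u\varphi}&=-\tfrac12p^2\mathcal A_{p\eta}-p\mathcal B_{p\eta}+\mathcal B_\eta,\\
R^{(2)}_{\varphi\varphi}&=\tfrac12p^2\mathcal A_{pp}+p\mathcal B_{pp}-2\mathcal B_p+2\mathcal B/p .
\end{aligned}
$$

This is Eq. (3.3) with $\mathcal Q=\mathcal A+2\mathcal B/p$. The expression is invariant under $\eta\to\eta+cp$, which translates $v$, so it suffices to convert it at $v=0$. There

$$
W_{\eta\eta}=\frac{\Phi_{vv}}{\zeta},\quad W_{pp}-2\zeta W_p=\zeta\Phi_{\zeta\zeta}-2\Phi_\zeta,\quad W_{p\eta}=\frac{2\Phi_v}{\zeta}-\Phi_{\zeta v},\quad W_{p\eta}-2\zeta W_\eta=-\Phi_{\zeta v},
$$

and Eq. (3.4) follows.

**The poles.** Say that a function has weight $j$ if it is $\sin^j\theta$ times a smooth quantity of spin weight $-j$. Weights add under multiplication, and weight $j$ implies weight $j-1$. The derivative $\partial_r$ preserves the weight. The derivative $\partial_\mu$ acts as the spin-raising operator and lowers the weight by one, while multiplication by $\sigma$ raises it by one.

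Potentials have weight $2$. Each term of $\mathcal Q$ contains at most two $\mu$-derivatives, as Eq. (B.1) shows, so $\mathcal Q$ has weight $2$ as well. The integrations by parts leading to Eq. (3.5) therefore involve only smooth spin-weighted fields on the sphere.

The polarised current in Eq. (3.11) contains two potentials and at most three derivatives, so it has weight $1$ and vanishes at $\mu=\pm1$. Its conversion to the coordinates $(r,\mu)$ is regular, because $\zeta$ and $\bar\zeta$ do not vanish on $\mathcal C$.

## B Separation of the quadrupolar perturbation

Take $a\neq0$ and set

$$
y=-ia\mu,\qquad F(r)=\Delta,\qquad G(y)=y^2+a^2,\qquad k(x)=w(x^2+q),
$$

with $w=2i\omega$, $q=a^2-am/\omega$ and $q_+=q+a^2$. Then $\zeta=r+y$, $\bar\zeta=r-y$ and $v=ry/a-a$.

A star denotes the exchange $(r,F)\leftrightarrow(y,G)$, which reverses the sign of $\bar\zeta$. We use $F''=2$ and $rF'-F=\rho\equiv r^2-a^2$, together with their starred versions. We also use $F'^2=4(F+b^2)$ and $G'^2=4(G-a^2)$.

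The Teukolsky operator is $\mathcal T=\mathcal T_r-\mathcal T_r^\star$, where

$$
\mathcal T_r=F\partial_r^2+\big(k(r)-F'\big)\partial_r-3wr .
$$

On the separated mode, $\mathcal T_r\Phi=\mathcal T_r^\star\Phi=\lambda\Phi$. With $C=\Phi_{ry}+(\Phi_r-\Phi_y)/\bar\zeta$, the chain rule turns Eq. (3.4) into

$$
\Sigma\mathcal Q[\Phi]=\frac{a^2}{\bar\zeta}\Big[\zeta(\Phi_{rr}\Phi_{yy}-C^2)-2\Phi_r\Phi_{yy}-2\Phi_y\Phi_{rr}+2(\Phi_r+\Phi_y)C\Big].\tag{B.1}
$$

Since $\Phi_2=F^2G^2/a^4$, polarisation gives $a^2\Sigma\mathcal Q(\Phi,\Phi_2)=\mathcal L\Phi$, where

$$
\mathcal L=(F^2L_2\,\partial_r^2+L_1\partial_r)-(F^2L_2\,\partial_r^2+L_1\partial_r)^\star-\frac{2\Xi}{\bar\zeta}\,\partial_r\partial_y
$$

and

$$
\begin{aligned}
L_2&=\frac{2\zeta G'^2+4\zeta G-4GG'}{\bar\zeta},\qquad \Xi=4FG\Big[\zeta F'G'-\frac{rFG'-yF'G}{\bar\zeta}\Big],\\
L_1&=-\frac{2\Xi}{\bar\zeta^2}+\frac{4F}{\bar\zeta}\Big[2F'GG'-\frac{G(FG'-F'G)}{\bar\zeta}-F(G'^2+2G)\Big].
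\end{aligned}
$$

We choose $a^2\mathcal Y=F\xi\,\partial_r+G\xi^\star\partial_y+\gamma$, with $\gamma=\gamma_0+\gamma_1$ and

$$
\begin{aligned}
\xi&=\frac{4G\rho}{\bar\zeta}-2q_+G',\qquad \gamma_0=-12FG+4a^2F-4b^2G+3q_+F'G',\\
\gamma_1&=w\Big[4a^2\Big(\frac{r^3}{3}+qr\Big)-4b^2\Big(\frac{y^3}{3}+qy\Big)-2q_+^2\zeta\Big].
\end{aligned}\tag{B.2}
$$

We now compare $\mathcal L$ with $[\mathcal T,a^2\mathcal Y]$, in decreasing order of derivatives.

**Second derivatives.** Differentiation gives $\partial_y\xi-\partial_r\xi^\star=\Xi/(FG\bar\zeta)$, so the mixed derivative cancels. What remains is

$$
\mathcal L-[\mathcal T,a^2\mathcal Y]=P\,\mathcal T_r-P^\star\mathcal T_r^\star+F(s_0+s_1-2\gamma_r)\partial_r-G(s_0^\star+s_1^\star-2\gamma_y)\partial_y+\Omega,\tag{B.3}
$$

where

$$
\begin{aligned}
P&=FL_2-2F\xi_r-F'\xi,\\
s_0&=L_1/F+F'L_2-\big(4\xi+3F'\xi_r+F\xi_{rr}-G\xi_{yy}+G'\xi_y\big),\\
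s_1&=-k(r)L_2+\partial_r\big(k(r)\xi\big)+k(y)\,\xi_y,\\
\Omega&=-(\mathcal T+3w\bar\zeta)\gamma+3w\big(rP-yP^\star-F\xi+G\xi^\star\big).
\end{aligned}
$$

On the mode, the first two terms of Eq. (B.3) give $\lambda(P-P^\star)$. The poles cancel in this difference:

$$
P-P^\star=2(FG'^2-GF'^2)=-8(a^2F+b^2G).\tag{B.4}
$$

**First derivatives.** Substituting $\xi$ gives

$$
s_0=-2F'G'^2+12q_+G'+G\Big(\frac{z_1}{\bar\zeta}+\frac{z_2}{\bar\zeta^2}+\frac{z_3}{\bar\zeta^3}\Big),
$$

with

$$
\begin{aligned}
z_1&=4F'G'-8F+4\zeta F'-32rF',\\
z_2&=-8\zeta F'G'-4FG'+4F'G+16rF+4\rho(3F'+G'),\\
z_3&=8\big[rFG'-yF'G-\rho(F-G)\big].
\end{aligned}
$$

Using $F=rF'-\rho$ and $G=yG'-\rho+\zeta\bar\zeta$, we find successively

$$
\frac{z_3}{\bar\zeta}=8\big[\zeta F'G'-\rho(F'+G')-\zeta yF'+\zeta\rho\big],\qquad
\frac{z_2}{\bar\zeta}+\frac{z_3}{\bar\zeta^2}=-4F'G'+4\zeta F'-8\rho+8(2r+y)F'.
$$

Adding $z_1$ to the last expression gives $-16\bar\zeta F'$. Hence

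$$
s_0=-2F'(G'^2+8G)+12q_+G' .
$$

In the same way,

$$
\begin{aligned}
s_1&=w\big[4G(2r^2+q-a^2)+4q_+\zeta G'-2(r^2+q)G'^2-4q_+(rG'+y^2+q)\big]\\
&=2(4G-G'^2)\,k(r)-4wq_+^2 .
\end{aligned}
$$

These steps use only relations that also hold after the exchange. Comparison with Eq. (B.2) gives $s_i=2\partial_r\gamma_i$ and $s_i^\star=2\partial_y\gamma_i$ for $i=0,1$. Both first derivative terms in Eq. (B.3) vanish.

**The potential.** The combination that enters $\Omega$ is also a polynomial,

$$
rP-yP^\star-F\xi+G\xi^\star=2(r+2y)FG'^2-2(2r+y)GF'^2-8MFG+2q_+\big(\bar\zeta F'G'+FG'-F'G\big).
$$

Collecting powers of $w$ at fixed $q$, we obtain

$$
\begin{aligned}
\Omega={}&-40(a^2F+b^2G)\\
&-32w(a^2rF+b^2yG)+4wq_+^2(F'-G')\\
&-4a^2k(r)^2-4b^2k(y)^2+2wq_+^2\big[k(r)-k(y)\big].
\end{aligned}\tag{B.5}
$$

Finally, $k(r)=2iK_r$, $k(y)=2iaK_\theta$, $G=a^2\sigma$ and $q_+=a(2a\omega-m)/\omega$. Equations (B.4) and (B.5) give $\lambda(P-P^\star)+\Omega=a^2(V_r+V_\theta)$, which proves Eq. (4.1).

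The coefficient of $\partial_\mu$ in $\mathcal Y$ contains a factor $\sigma$, so $\mathcal Y\Phi$ has weight $2$ and is a regular potential. In the variables $(r,\mu)$, all coefficients of $\mathcal Y$ have finite limits as $a\to0$. Equation (4.1) therefore holds at $a=0$ as well.

## C The Schwarzschild radial integrals

### C.1 The map to the Regge–Wheeler equation

Let $\vartheta=r\,d/dr$ and $\nu=i\omega$. The radial Teukolsky equation for $X/r^2$ and the Regge–Wheeler equation for $e^{-\nu r_*}Z/r$ are governed by

$$
\begin{aligned}
T&=\vartheta(\vartheta+1)-\Lambda-r^{-1}\vartheta(\vartheta+2)+2\nu r(\vartheta-1),\\
T_{\rm RW}&=\vartheta(\vartheta+1)-\Lambda-r^{-1}(\vartheta^2-4)+2\nu r(\vartheta+1).
\end{aligned}
$$

With $\mathcal S=\vartheta(\vartheta-1)$, the rule $\vartheta r=r(\vartheta+1)$ gives $\mathcal ST=T_{\rm RW}\mathcal S$. Differentiating Eq. (5.1) twice gives

$$
\mathcal S(X/r^2)=(D-6\nu)\,e^{-\nu r_*}Z/r,\qquad D=\Lambda(\Lambda-2),
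$$

and similarly for $\hat X$ with $\nu\to-\nu$. Since $r^2\partial_r^4r^2=(\partial_r^2r^2)(r^2\partial_r^2)$, any $X_1$ with the same asymptotic behaviour as $X$, up to powers, obeys

$$
\int_{\mathcal C}\hat X''''X_1\,dr=\int_{\mathcal C}\mathcal S(\hat X/r^2)\,\mathcal S(X_1/r^2)\,dr .\tag{C.1}
$$

Operators intertwined by $\mathcal S$ thus have equal Teukolsky and Regge–Wheeler matrix elements, up to the common factor $D^2+36\omega^2$. The Regge–Wheeler measure is $Z^2dr/r^2$. Because $\mathcal S$ is independent of $\omega$, this applies to $\partial_\omega T$ and proves Eq. (5.2). The factors $e^{\pm\nu r_*}$ alter the $\omega$-derivatives only by commutators with the unperturbed operators, whose matrix elements vanish.

Now let $x=r^2+(2r-1)/\nu$. Direct computation gives

$$
2\nu x=[T,r]-2r(\vartheta-1)+2\vartheta+1,\qquad 2\nu r^2=[T_{\rm RW},r]-2r(\vartheta+1)+2\vartheta+1 .
$$

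The commutators drop out and the remaining terms are intertwined by $\mathcal S$. Therefore

$$
\frac{\langle x\rangle}{\langle\partial_\omega U\rangle}=e_0,\qquad \frac{\langle1\rangle}{\langle\partial_\omega U\rangle}=e_2 .\tag{C.2}
$$

### C.2 The quadrupolar shift

At $a=0$ we have $\lambda=\Lambda-2$, and Eq. (4.2) becomes

$$
V_r=-16\nu^2r^4-8\Delta(\Lambda+3+8\nu r)-8m^2x,\qquad V_\theta=4m^2-2(\Lambda+3)\sigma .
$$

The function $R/\Delta$ is annihilated by $(\Delta\,d/dr)^2+Q$, where $Q=-\nu^2r^4-4\nu r^3+6\nu r^2-\Lambda\Delta-1$. The third order equation obeyed by its square implies, for any polynomial $\alpha(r)$,

$$
\Big\langle\tfrac12\big(\Delta(\Delta\alpha')'\big)'+2Q\alpha'+Q'\alpha\Big\rangle=0 .
$$

The choices $\alpha=1$ and $\alpha=r$ give $\langle n_0\rangle=\langle n_1\rangle=0$, with

$$
n_0=4\nu^2r^3+12\nu\Delta+\Lambda(2r-1),\qquad n_1=6\nu^2r^4+20\nu r^3-24\nu r^2+(4\Lambda-3)\Delta+\Lambda r+\tfrac32 .
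$$

These remove the higher powers of $r$, since

$$
V_r+\frac83n_1+\frac{8}{3\nu}n_0=\frac83(\Lambda-3m^2)\,x+4 .\tag{C.3}
$$

The mean of $P_2(\mu)$ in the harmonic of spin weight $-2$ is $c_{\ell m}(\Lambda-12)/\Lambda$, and $\sigma=\tfrac23(1-P_2)$. Combining this with Eqs. (C.2) and (C.3),

$$
\frac{\delta\omega}{A}=\frac83(\Lambda-3m^2)\Big(e_0-\frac{e_2}{2}\Big)+\frac{4(\Lambda+3)(\Lambda-12)}{3\Lambda}\,c_{\ell m}\,e_2 .\tag{C.4}
$$

Since $\Lambda-3m^2=(4\Lambda-3)c_{\ell m}$, this gives Eqs. (4.5) and (1.1).

### C.3 The octupolar integral

The square of the Regge–Wheeler mode obeys $\big(f(f(Z^2)')'\big)'=4(\mathcal V+\nu^2)(Z^2)'+2\mathcal V'Z^2$. Multiplying by $r^j$ and integrating along $\mathcal C$ gives Kimura's recurrence [25], which on the contour holds for every integer $j$:

$$
4j\nu^2e_{1-j}=(j-1)\big[j(j-2)-4\Lambda\big]e_{3-j}-(2j-3)\big[j(j-3)-2\Lambda-6\big]e_{4-j}+(j^2-4)(j-6)\,e_{5-j}.\tag{C.5}
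$$

Put $s=r(2r-3)$. Equation (5.1) and the Regge–Wheeler equation give

$$
X\hat X=\Big[r^6(\mathcal V^2+8\nu^2\mathcal V+8\nu^4)-s^2(\mathcal V+2\nu^2)\Big]Z^2+s\,r^3\mathcal V\,\frac{d(Z^2)}{dr_*}+\frac{s^2-4\nu^2r^6}{2}\,\frac{d^2(Z^2)}{dr_*^2}.
$$

After integration by parts, the left-hand side of Eq. (5.5) is $70$ times

$$
\begin{aligned}
&8\nu^4e_{-6}+(8\Lambda-68)\nu^2e_{-4}-(8\Lambda-88)\nu^2e_{-3}+(\Lambda^2-10\Lambda+24-24\nu^2)\,e_{-2}\\
&\quad-2(\Lambda-2)(\Lambda-10)\,e_{-1}+(\Lambda^2-17\Lambda-15)\,e_0+(3\Lambda+45)\,e_1-\tfrac{27}{2}e_2 .
\end{aligned}
$$

Equation (C.5) with $j=7,5,4,3$ removes all explicit powers of $\nu$. The left-hand side of Eq. (5.5) becomes

$$
6(\Lambda-2)\big[\Lambda e_{-2}+(\Lambda+3)e_{-1}\big]-(5\Lambda^2+4\Lambda+27)\,e_0+30\,e_2 .
$$

The cases $j=3$ and $j=2$ give

$$
\Lambda e_{-2}+(\Lambda+3)e_{-1}=\frac{1}{\omega^2}\Big[\frac{\Lambda(4\Lambda-3)}{6}e_0-\frac{\Lambda^2+2\Lambda+12}{4}e_2\Big]=\frac{\Lambda\,\kappa_{n\ell}}{16\,\omega^2},
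$$

which proves Eq. (5.5).
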